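\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=25mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\triv}{{\mathbf 1}}
\newcommand{\Co}{\mathsf{Co}}
\newcommand{\Suz}{\mathsf{Suz}}
\newcommand{\Gauss}{\mathsf{G}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ord}{\operatorname{ord}}
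\newcommand{\mo}{\mathbf{-1}}
\newcommand{\mt}{\mathbf{-2}}

\begin{document}
\title[The Leech lattice and hypergeometric sheaves]{The Leech lattice and three hypergeometric sheaves with monodromy groups $2.\Co_1$ and $6.\Suz$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Katz, Rojas-Le\'on and Tiep found a hypergeometric sheaf in characteristic $2$ with arithmetic and geometric monodromy group $2.\Co_1$, and two in characteristic $3$ with group $6.\Suz$. We give a short proof of their theorem which treats the three sheaves together. We first deduce finiteness of monodromy from the pattern of quadratic residues modulo $23$ and $11$. We then show that the monodromy preserves an even unimodular lattice of rank $24$ without roots, that is, the Leech lattice. The orders of two elements then determine the group.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
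In the first section we recall the three local systems of \cite{KRLT}, one of rank $24$ on $\G_m/\F_4$ and two of rank $12$ on $\G_m/\F_9$. In the next two sections we prove that their monodromy is finite. In the fourth and fifth we use local monodromy to produce an invariant Leech lattice. In the last two we obtain the main results of \cite{KRLT}: $G_{geom}=G_{arith}$ is $2.\Co_1$ for the first local system and $6.\Suz$ for the other two, and the same holds for their Kummer pullbacks to $\A^1$.

The only earlier proof we know is that of \cite{KRLT}. There, finiteness rests on three separate inductions on $p$-adic digits, with more than fifty cases in all and with initial steps checked by computer. The groups are identified by proving primitivity and tensor indecomposability, reducing to almost quasisimple groups, and going through the Hiss--Malle tables of representations of quasisimple groups. That method of identification is developed further in \cite{KT}. Here the three inductions are replaced by Lemma \ref{step}, which is checked by hand, and the analysis of linear groups is replaced by the lattice. We use no result of \cite{KRLT}. Besides the general theory of hypergeometric sheaves, we quote Conway's characterization of the Leech lattice and a few facts from \cite{ATLAS} about $\Co_1$ and $\Suz$, stated in \S\ref{sec:groups}. The classification of finite simple groups enters only through the lists of maximal subgroups of these two groups.

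As in \cite{KRLT}, we reduce finiteness to an inequality by Stickelberger's theorem, following Katz \cite[8.16]{ESDE} and Kubert. Proving such an inequality by summing along closed walks in a finite graph is a method known from coding theory \cite{HX,KL}; a related algorithm for hypergeometric series is in \cite{CF}. What is particular to our situation is that the quadratic character makes the sum telescope. The passage from irreducibility modulo primes to unimodular lattices is an idea of Thompson \cite{Th}, developed by Gross \cite{Gr}.

\section{Three hypergeometric sheaves}\label{sec:sheaves}
Throughout, we are in one of the following three situations. Here $\chi_1,\dots,\chi_m$ are all the characters of $\F_{p^2}^\times$ of the indicated orders, $n=m(B-1)$, $r=n-1$, and $\Phi_k$ is the $k$th cyclotomic polynomial.
\[
\begin{array}{l|c|c|c|c|c|c|c|c}
\text{name in \cite{KRLT}} & p & B & m & \text{orders of the }\chi_i & n & r & M & \Phi\\ \hline
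\sH(\psi,3\times 13) & 2 & 13 & 2 & 3 & 24 & 23 & 39 & \Phi_{39}\\
\sH(\psi,4\times 5) & 3 & 5 & 3 & 2,\ 4 & 12 & 11 & 20 & \Phi_{10}\Phi_{20}\\
\sH(\psi,28^\times) & 3 & 7 & 2 & 4 & 12 & 11 & 28 & \Phi_{28}
\end{array}
\]
In each case $\Phi(1)=1$, and
\begin{equation}\label{arith}
\begin{gathered}
p \text{ generates } \F_B^\times,\qquad p \text{ generates the squares in } \F_r^\times,\\
-1 \text{ is not a square in } \F_r.
\end{gathered}
\end{equation}
Put $F=\Q(\zeta_p)$, $\sO=\Z[\zeta_p]$ and $\theta=1-\zeta_p$; thus $\sO=\Z$ and $\theta=2$ when $p=2$. Fix a prime $\ell\ne p$, an isomorphism $\overline{\Q}_\ell\cong\C$, and a nontrivial additive character $\psi$ of $\F_p$. Characters are extended to larger finite fields by trace and norm. For a character $\rho$ of $K^\times$, $K$ such a field, write $\Gauss(\rho)=\sum_{t\in K^\times}\psi(t)\rho(t)$.

Let $\sB$ be the lisse sheaf of rank $B-1$ on $\G_m/\F_p$ whose stalk at $t$ is $H^1_c(\A^1/\overline{\F}_p,\sL_{\psi(Bx-x^B/t)})$. Define $\sH$ on $\G_m/\F_{p^2}$ by multiplicative convolution and a Tate twist:
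\[
\sH[1]=\Bigl(\sL_{\psi(-1/t)}[1]*_!(\sL_{\chi_1}\otimes\sB)[1]*_!\cdots *_!(\sL_{\chi_m}\otimes\sB)[1]\Bigr)(m).
\]
If $K\supseteq\F_{p^2}$ has $q$ elements, the trace of Frobenius on $\sH$ at $s\in K^\times$ is
\begin{equation}\label{trace}
\tau_K(s)=q^{-m}\sum_{t\in(K^\times)^m}\ \sum_{x\in K^m}
\psi\Bigl(-\frac{t_1\cdots t_m}{s}+\sum_i\bigl(Bx_i-x_i^B/t_i\bigr)\Bigr)\prod_i\chi_i(t_i).
\end{equation}
The next lemma is in substance in \cite[\S\S4--5]{KRLT}; we include the proof. The letter $\nu$ runs over the $B-1$ characters of order $B$.

\begin{lem}\label{hyp}
Over $\F_{p^2}(\mu_B)$, $\sH$ is the Tate twist by $n/2$ of the hypergeometric sheaf of type $(n,1)$ with upstairs characters $\chi_i\nu$ and downstairs character $\triv$. For all $K\supseteq\F_{p^2}$ and $s\in K^\times$ we have $\tau_K(s)\in\sO[1/p]$ and $\overline{\tau_K(s)}=\tau_K(-s)$.
\end{lem}

\begin{proof}
Suppose $\mu_B\subset K$. For every character $\rho$ of $K^\times$ we have
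\begin{equation}\label{mellinB}
\sum_{t\in K^\times}\rho(t)\sum_{x\in K}\psi(Bx-x^B/t)=q^{-(B-3)/2}\prod_\nu\Gauss(\nu\rho).
\end{equation}
Indeed, the left side is $q$ if $\rho=\triv$, and is $\rho(-1)\Gauss(\overline\rho)\rho(B)^{-B}\Gauss(\rho^B)$ otherwise. Now use $\prod_\nu\Gauss(\nu)=q^{(B-1)/2}$ and the Hasse--Davenport relation
\[
\rho(B)^{-B}\Gauss(\rho^B)\prod_\nu\Gauss(\nu)=\Gauss(\rho)\prod_\nu\Gauss(\nu\rho).
\]
By \eqref{mellinB}, $\sB$ has the same trace function over $\F_{p^2}(\mu_B)$ as the irreducible sheaf $\sK l(\psi;\text{all }\nu)((B-3)/2)$, so the two are isomorphic. The first assertion now follows from the definition of hypergeometric sheaves by convolution \cite[8.2]{ESDE}.

The sum \eqref{trace} is symmetric in the $\chi_i$, which form a Galois-stable set. Hence it lies in $\sO[1/p]$, and complex conjugation merely replaces $\psi$ by $\overline\psi$. As $B$ is odd, this is undone by $(x,s)\mapsto(-x,-s)$.
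\end{proof}

By \cite[8.4.2]{ESDE}, $\sH$ is therefore lisse of rank $n$, geometrically irreducible, and pure of weight zero. The inertia group $I(0)$ acts as the direct sum of the tame characters $\chi_i\nu$, so any generator of its image has order $M$ and characteristic polynomial $\Phi$. The inertia group $I(\infty)$ acts as $\triv\oplus W$, where $W$ is totally wild of rank $r$ and Swan conductor one.

\section{An inequality from quadratic residues}
Let $0<a_1<\dots<a_n<1$ be the numbers $a$ for which $e^{2\pi ia}$ is a root of $\Phi$. They are permuted by $a\mapsto1-a$ and by $a\mapsto\{pa\}$, where braces denote the fractional part. For $0\le x<1$ put
\[
N(x)=\#\{t: a_t<x\},\qquad \varphi(x)=N(x)-rx.
\]
Define $\eta$ on $\{0,1,\dots,n\}$ by $\eta(0)=0$, $\eta(r)=3$, and otherwise
\[
\eta(i)=\begin{cases}1&\text{if $i$ is a square modulo $r$,}\\ 2&\text{if $i$ is a nonsquare modulo $r$.}\end{cases}
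\]
The nonzero squares are $1,2,3,4,6,8,9,12,13,16,18$ modulo $23$, and $1,3,4,5,9$ modulo $11$.

\begin{lem}\label{step}
If $0\le x<1$ and $y=\{px\}$, then
\[
p\,\varphi(x)-\varphi(y)\ge\eta(N(x))-\eta(N(y)).
\]
\end{lem}

\begin{proof}
Write $px=y+d$, $i=N(y)$ and $j=N(x)$. The left side is the integer
\[
w=pj-i-rd,
\]
so $pj\equiv i+w \pmod r$. We must show that $w\ge\eta(j)-\eta(i)$.

Suppose first that $w\ge0$. If $(i,j)=(0,r)$, then $w=(p-d)r>3$. Otherwise $\eta(j)-\eta(i)\le2$, and only $w=0$ and $w=1$ need attention. Recall that $p$ is a square modulo $r$ and $-1$ is not. If $w=0$, then either $i$ and $j$ are prime to $r$ with the same quadratic character, or both lie in $\{0,r\}$; in both cases $\eta(j)\le\eta(i)$. If $w=1$, a failure would require $i=0$ or $j=r$. But $i=0$ gives $pj\equiv1$, so $\eta(j)=1$, and $j=r$ gives $i\equiv-1$, so $\eta(i)=2$.

It remains to find the cases with $w<0$. Let $c_t\in\{0,\dots,p-1\}$ be the digit for which $p$ divides $Ma_t+Mc_t$. The numbers $(a_t+c_t)/p$ are $a_1,\dots,a_n$ in some order. Such a number is less than $x=(y+d)/p$ exactly when $c_t<d$, or when $c_t=d$ and $t\le i$. The $c_t$ are listed below, and each digit occurs $n/p$ times. Hence
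\[
j=dn/p+\#\{t\le i:c_t=d\},\qquad w=d-i+p\,\#\{t\le i:c_t=d\}.
\]
So $w$ depends only on $d$ and $i$. In the following tables of $w$, row $d$ starts at $d$; on entering column $i$ it rises by $p-1$ if $c_i=d$, and falls by $1$ if not.
\begingroup\footnotesize\setlength{\arraycolsep}{2.4pt}
\[
\begin{array}{c|*{25}{r}}
i&0&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16&17&18&19&20&21&22&23&24\\
39a_i&&1&2&4&5&7&8&10&11&14&16&17&19&20&22&23&25&28&29&31&32&34&35&37&38\\
c_i&&1&0&0&1&1&0&0&1&0&0&1&1&0&0&1&1&0&1&1&0&0&1&1&0\\ \hline
d=0&0&\mo&0&1&0&\mo&0&1&0&1&2&1&0&1&2&1&0&1&0&\mo&0&1&0&\mo&0\\
d=1&1&2&1&0&1&2&1&0&1&0&\mo&0&1&0&\mo&0&1&0&1&2&1&0&1&2&1
\end{array}
\]
\setlength{\arraycolsep}{5pt}
\[
\begin{array}{c|*{13}{r}}
i&0&1&2&3&4&5&6&7&8&9&10&11&12\\ \hline\hline
20a_i&&1&2&3&6&7&9&11&13&14&17&18&19\\
c_i&&1&2&0&0&1&0&2&1&2&2&0&1\\ \hline
d=0&0&\mo&\mt&0&2&1&3&2&1&0&\mo&1&0\\
d=1&1&3&2&1&0&2&1&0&2&1&0&\mo&1\\
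d=2&2&1&3&2&1&0&\mo&1&0&2&4&3&2\\ \hline\hline
28a_i&&1&3&5&9&11&13&15&17&19&23&25&27\\
c_i&&2&0&1&0&1&2&0&1&2&1&2&0\\ \hline
d=0&0&\mo&1&0&2&1&0&2&1&0&\mo&\mt&0\\
d=1&1&0&\mo&1&0&2&1&0&2&1&3&2&1\\
d=2&2&4&3&2&1&0&2&1&0&2&1&3&2
\end{array}
\]
\endgroup
The negative entries give the following pairs $(i,j)$, where $j=(i+w+rd)/p$.
\[
\begin{array}{c|l|l}
M & w=-1 & w=-2\\ \hline
39 & (1,0),\ (5,2),\ (19,9),\ (23,11),\ (10,16),\ (14,18) & \\
20 & (1,0),\ (10,3),\ (11,7),\ (6,9) & (2,0)\\
28 & (1,0),\ (10,3),\ (2,4) & (11,3)
\end{array}
\]
For each of them, $\eta(j)-\eta(i)=w$.
\end{proof}

\begin{cor}\label{orbit}
If $f\ge1$ and $(p^f-1)x\in\Z$, then $\sum_{k=0}^{f-1}\varphi(\{p^kx\})\ge0$.
\end{cor}

\begin{proof}
Add the inequalities of Lemma \ref{step} for the points $\{p^kx\}$. The left sides add up to $p-1$ times our sum, and the right sides to zero.
\end{proof}

\section{Finiteness of the monodromy}
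\begin{thm}\label{finite}
The group $G_{arith}$ of $\sH$ is finite, and its character takes values in $\sO$.
\end{thm}

\begin{proof}
Let $K\supseteq\F_{p^2}(\mu_B)$ have $q=p^f$ elements. By \eqref{trace} and \eqref{mellinB},
\[
\widehat\tau(\rho):=\sum_{s\in K^\times}\tau_K(s)\rho(s)=q^{-n/2}\rho(-1)\,\Gauss(\overline\rho)\prod_{i,\nu}\Gauss(\chi_i\nu\rho).
\]
Fix a $p$-adic valuation of $\overline\Q$ with $\ord(q)=1$, and let $\omega$ be the corresponding Teichm\"uller character of $K^\times$. Stickelberger's theorem says that
\[
\ord\Gauss(\omega^{-(q-1)x})=\frac1f\sum_{k=0}^{f-1}\{p^kx\}\qquad\text{whenever }(q-1)x\in\Z.
\]
The $\chi_i\nu$ are the characters $\omega^{-(q-1)a_t}$. Write $\rho=\omega^{(q-1)x}$ and $x_k=\{p^kx\}$. Since multiplication by $p$ permutes the $a_t$ modulo $1$, and $\sum_t a_t=n/2$, Corollary \ref{orbit} gives
\[
\ord\widehat\tau(\rho)=\frac1f\sum_{k=0}^{f-1}\Bigl(x_k+\sum_t\{a_t-x_k\}-\frac n2\Bigr)=\frac1f\sum_{k=0}^{f-1}\varphi(x_k)\ge0.
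\]
As $q-1$ is prime to $p$, Fourier inversion gives $\ord\tau_K(s)\ge0$. Thus $\tau_K(s)\in\sO$.

By purity $|\tau_K(s)|\le n$, and $\sO$ is discrete in $\C$. So by Chebotarev the trace takes finitely many values on the image of $\pi_1(\G_m/\F_{p^2}(\mu_B))$. This image is irreducible, so it contains a basis $(y_k)$ of the matrix algebra. A matrix $z$ is determined by the traces of the $zy_k$, so the image is finite. It has finite index in the image of $\pi_1(\G_m/\F_{p^2})$, so $G_{arith}$ is finite. Its character takes values in $F$, hence in $\sO$, by Lemma \ref{hyp} and Chebotarev.
\end{proof}

\section{The images of $I(0)$ and $I(\infty)$}
Write $G=G_{geom}$. Let $I\le G$ be the image of $I(\infty)$, and $P$ its normal Sylow $p$-subgroup, so that $I/P$ is cyclic. Let $g$ generate the image of $I(0)$, and put $b=g^{M/B}$. Then
\[
\det(1-g)=\Phi(1)=1,\qquad 1+b+\dots+b^{B-1}=0.
\]

\begin{lem}\label{infty}
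The restriction of $W$ to $P$ is a sum of $r$ distinct nontrivial linear characters, permuted transitively by $I$. In particular, $G$ contains an element $u$ of order $r$. Moreover, $G$ is generated by the conjugates of $I$.
\end{lem}

\begin{proof}
Being totally wild of Swan conductor one, $W$ is irreducible. Its dimension is a prime $r\ne p$. By Clifford's theorem, either the first assertion holds or $P$ acts on $W$ by scalars. The latter would make $I$ abelian, which is impossible. Finally, the quotient of $G$ by the normal closure of $I$ is the group of a connected covering of $\mathbb P^1/\overline\F_p$ which is tame at $0$ and unramified elsewhere, so it is trivial.
\end{proof}

The character of $G_{arith}$ has values in $F$ and occurs exactly once in the permutation character on $G_{arith}/I$. Its Schur index over $F$ is therefore one \cite[(10.2)]{Is}. From now on we view $G_{arith}$ as a subgroup of $\GL(V)$, where $V=F^n$.

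\begin{lem}\label{modl}
Let $L\subset V$ be a $G$-stable $\sO$-lattice, and $\fl$ a prime ideal of $\sO$ not dividing $p$. Then $G$ acts irreducibly on $L/\fl L$.
\end{lem}

\begin{proof}
Distinct characters of $P$ remain distinct modulo $\fl$. So by Lemma \ref{infty}, the $I$-module $L/\fl L$ is the sum of a trivial line and an irreducible module of dimension $r$. If it were reducible under $G$, then $I$, and hence $G$, would act trivially on some composition factor. This contradicts $\det(1-g)=1$.
\end{proof}

\begin{lem}\label{root}
Suppose $p=3$. Then $G_{arith}$ has index two in a group $\Gamma$ of semilinear bijections of $V$, which contains an antilinear element $\gamma$ such that $\gamma^2$ generates $\langle g\rangle$.
\end{lem}

\begin{proof}
Let $\sigma:\pi=\pi_1(\G_m/\F_9)\to\GL(V)$ be our representation. The covering $s\mapsto s^2$ makes $\pi$ a subgroup of index two in the fundamental group $\pi'$ of its target. It is totally ramified at $0$ and $\infty$, so $I(0)$ and $I(\infty)$ have index two in inertia subgroups $I'(0)$ and $I'(\infty)$ of $\pi'$, neither of which lies in $\pi$. Choose $\delta\in I'(\infty)\setminus\pi$.

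Conjugating $\sigma$ by $\delta$ amounts to pulling back by $s\mapsto-s$, which by Lemma \ref{hyp} conjugates the character. So there is an antilinear bijection $J$ of $V$ with $J\sigma(x)J^{-1}=\sigma(\delta x\delta^{-1})$ for all $x\in\pi$. It preserves the line $V^I$, and after rescaling $J$ we may assume that it fixes a nonzero $v\in V^I$. By Schur's lemma $J^2$ is a scalar multiple of $\sigma(\delta^2)$. Both fix $v$, so they are equal. Hence $\delta\mapsto J$ extends $\sigma$ to $\pi'$; let $\Gamma$ be the image. The image of $I'(0)$ has order $2M$, prime to $p$, so it is cyclic. Take $\gamma$ to be a generator.
\end{proof}

For $p=3$ we may thus assume that $g=\gamma^2$. For $p=2$ we put $\Gamma=G_{arith}$.

\section{An invariant Leech lattice}
\begin{prop}\label{unimodular}
There is a $G_{arith}$-stable $\sO$-lattice $L\subset V$ which, as a $\Z$-module of rank $24$, carries a positive definite even unimodular form $(\ ,\ )$ invariant under $G_{arith}$ and $\zeta_p$.
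\end{prop}

\begin{proof}
Consider pairs $(L,h)$, where $L$ is a $\Gamma$-stable $\sO$-lattice in $V$, and $h$ is a positive definite Hermitian form on $V$, preserved by the linear elements of $\Gamma$ and conjugated by the others, such that
\[
L\subseteq L^*:=\{x\in V:h(x,L)\subseteq\sO\}.
\]
Such pairs exist, by averaging over $\Gamma$ and clearing denominators. Choose one with $[L^*:L]$ minimal.

\smallskip
{\it Step 1: $\theta L^*\subseteq L$.}
Suppose that $L^*/L$ has nonzero $\fl$-torsion, where $\fl$ lies over a prime $l\neq p$. By Lemma \ref{modl}, $\fl^{-1}L\subseteq L^*$. Thus $h(L,L)\subseteq\fl\cap\overline\fl=l\sO$, and $(L,h/l)$ contradicts minimality. So there is a least $k\ge0$ with $\theta^kL^*\subseteq L$. If $k\ge2$, then $2k-2\ge k$, so $h$ is integral on the larger lattice $L+\theta^{k-1}L^*$. This again contradicts minimality.

\smallskip
{\it Step 2: $L=L^*$ or $L=\theta L^*$.}
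Conjugation is trivial on $\sO/\theta\sO=\F_p$. So $\Gamma$ acts linearly on the quotient $E=L/\theta L^*$ of $L/\theta L$, preserving the nondegenerate symmetric form induced by $h$. The eigenvalues of any element of $\Gamma$ on $E$ are therefore stable under both $\xi\mapsto\xi^p$ and $\xi\mapsto\xi^{-1}$.

Since $\Phi_r$ is irreducible over $F$, the characteristic polynomial of $u$ on $V$ is $(X-1)^2\Phi_r(X)$. By \eqref{arith}, $p$ and $-1$ generate $\F_r^\times$, so either none or all of the primitive $r$th roots of unity are eigenvalues of $u$ on $E$. Hence $\dim E\le2$ or $\dim E\ge n-2$. On the other hand, $\Phi_B(b)=0$, and $\Phi_B$ is irreducible over $\F_p$ by \eqref{arith}. So $\dim E$, like $n$, is a multiple of $B-1\ge4$. Thus $\dim E$ is $0$ or $n$, as claimed.

\smallskip
{\it Step 3: the unimodular form.}
Let $p=2$. If $L=2L^*$, then $(L,h/2)$ contradicts minimality. So $L=L^*$, and we take $(x,y)=h(x,y)$.

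Let $p=3$, and suppose that $L=L^*$, so that $E=L/\theta L$. On $E$, the element $g=\gamma^2$ has $n$ distinct eigenvalues. One of them has order $Q+1$, where $Q=9$ if $M=20$ and $Q=27$ if $M=28$. Write it as $\xi^2$, with $\xi$ an eigenvalue of $\gamma$; then $\xi^{Q+1}=-1$. Now $\xi^{-1}$ and $\xi^Q=-\xi^{-1}$ are two eigenvalues of $\gamma$ with the same square, a contradiction. So $L=\theta L^*$. We take $(x,y)=\frac13\mathrm{Tr}_{F/\Q}\,h(x,y)$. As the different of $F$ is $\theta\sO$ and $3\sO=\theta^2\sO$, the dual of $L$ for this form is $\theta L^*=L$.

\smallskip
{\it Step 4: the form is even.}
Since $\det(1-g)=1$, every $x\in L$ is $y-gy$ for some $y\in L$. Then $(x,x)=2(y,y)-2(y,gy)$.
\end{proof}

\begin{thm}\label{leech}
The lattice $L$ is the Leech lattice.
\end{thm}

\begin{proof}
By \cite{Co}, the Leech lattice is the only positive definite even unimodular lattice of rank $24$ with no vector of norm $(x,x)=2$. Suppose that the set $R$ of such vectors in $L$ is nonempty. It is a root system with components of types $\mathsf A$, $\mathsf D$, $\mathsf E$. Its $\Q$-span is stable under $G$ and $\zeta_p$, so equals $V$. Hence $G$ acts faithfully on $R$.

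For a root $\alpha$ we have $\alpha+b\alpha+\dots+b^{B-1}\alpha=0$, so these roots cannot lie in $B$ different components. As $B$ is prime, $b$ stabilizes every component, and it fixes no nonzero vector. Each component thus has rank divisible by $B-1\ge4$, and there are at most six components. Since $B\ge5$, the element $b$ acts on each through its Weyl group. A signed permutation of odd order fixes a nonzero vector, so type $\mathsf D$ does not occur. In type $\mathsf A_k$, a permutation without fixed vectors is a $(k+1)$-cycle, so $k=B-1$. The automorphism groups in type $\mathsf E$ involve no prime beyond $7$. So every prime dividing $|\mathrm{Aut}(R)|$ is at most $\max(B,7)<r$. But $u\in G$ has order $r$.
\end{proof}

\section{Identification of the monodromy groups}\label{sec:groups}
We quote the following facts from \cite{ATLAS}; for the maximal subgroups see also \cite{W1,W2}.
\begin{enumerate}[\rm(a)]
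\item The isometry group of the Leech lattice is the perfect group $2.\Co_1$. Its elements of order $3$ without nonzero fixed vectors are all conjugate, and the centralizer of each is the perfect group $6.\Suz$.
\item The maximal subgroups of $\Co_1$ of order divisible by $23$ are $\Co_2$, $\Co_3$ and $2^{11}{:}M_{24}$. None has an element of order $13$.
\item The maximal subgroups of $\Suz$ of order divisible by $11$ are $\mathrm{PSU}_5(2)$, $3^5{:}M_{11}$ and $M_{12}{:}2$. None has an element of order $7$ or $20$.
\item The group $2.\Co_1$ has one irreducible character of degree $24$. The group $6.\Suz$ has two of degree $12$, which are complex conjugate.
\end{enumerate}

\begin{thm}[Katz, Rojas-Le\'on, Tiep]\label{main}\leavevmode
\begin{enumerate}[\rm(i)]
\item The sheaf $\sH(\psi,3\times13)$ on $\G_m/\F_4$ has $G_{geom}=G_{arith}=2.\Co_1$, acting in its irreducible representation of degree $24$ as the isometry group of the Leech lattice.
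\item The sheaves $\sH(\psi,4\times5)$ and $\sH(\psi,28^\times)$ on $\G_m/\F_9$ both have $G_{geom}=G_{arith}=6.\Suz$, acting in one of its two irreducible representations of degree $12$ as the group of $\Z[\zeta_3]$-linear isometries of the Leech lattice.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Omega$ be the group of $\sO$-linear isometries of $L$, so that $G\le G_{arith}\le\Omega$. By Theorem \ref{leech} and (a), $\Omega$ is $2.\Co_1$ if $p=2$ and $6.\Suz$ if $p=3$. Its center is $Z=\sO^\times$.

In $\Omega/Z$, the elements $u$ and $b$ have orders $r$ and $B$. When $M=20$, the image of $g$ has order $20$, since $g$ has both $e^{2\pi i/20}$ and $e^{4\pi i/20}$ as eigenvalues. So the image of $G$ contains elements of orders $23$ and $13$, or $11$ and $20$, or $11$ and $7$, in the three cases. By (b) and (c), $GZ=\Omega$. Therefore $G\supseteq[G,G]=[\Omega,\Omega]=\Omega$. The representations are identified by (d).
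\end{proof}

\begin{rmk}
In the January 2019 arXiv version of \cite{KRLT}, the factor $q^{-m}$ of \eqref{trace} is printed as $(-1/q)^m$. This differs by a sign when $m=3$; the convolution which defines the sheaf gives \eqref{trace}. In any event $-1\in G_{geom}$, so Theorem \ref{main} also holds for the constant field twists by $(-1)^{\deg}$.
\end{rmk}

\section{Kummer pullbacks to $\A^1$}
\begin{cor}
The sheaves $[39]^\star\sH(\psi,3\times13)$, $[20]^\star\sH(\psi,4\times5)$ and $[28]^\star\sH(\psi,28^\times)$ extend to lisse sheaves on $\A^1/\F_{p^2}$, with $G_{geom}=G_{arith}$ equal to $2.\Co_1$, $6.\Suz$ and $6.\Suz$ respectively.
\end{cor}

\begin{proof}
We argue as in \cite[\S9]{KRLT}. Since $g^M=1$, the pullback by $s\mapsto s^M$ is unramified at $0$. Its geometric monodromy group is normal in $\Omega$ with cyclic quotient, so equals the perfect group $\Omega$. Its arithmetic monodromy group lies between this group and $\Omega$.
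\end{proof}

\end{document}
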